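\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[Simple odd singularities by completing powers]{Simple singularities of odd functions \\ by completing powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{58K40, 58K70, 53D12.}

\keywords{Odd functions, Simple singularities, Symmetric singularities, Wigner caustic}

\begin{abstract}
We give an elementary proof of the Domitrz--Manoel--Rios classification of simple singularities of smooth odd functions. We write an odd germ as a polynomial whose coefficients are even germs, bring it to two terms by splitting off roots and completing powers, and absorb the two coefficients into the coordinates. Taylor's formula and the implicit function theorem thus take the place of complete transversals, Mather's lemma and finite determinacy. We then recover the list of simple stable singularities of the Wigner caustic on shell.
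\end{abstract}

\maketitle

\section{Introduction}

In the semiclassical limit, the Wigner function of a pure quantum state is large near the midpoints of certain chords of the corresponding Lagrangian submanifold $L$, namely those at whose ends the tangent spaces to $L$ are not transversal. This set of midpoints, the \emph{Wigner caustic}, appeared in Berry's work on curves \cite{Ber}. Ozorio de Almeida and Hannay \cite{OH} went on to study it for tori, and noticed that the part coming from short chords, the Wigner caustic \emph{on shell}, has an odd generating family.

This led Domitrz, Manoel and Rios \cite{DMR} to classify the simple singularities of odd functions under odd changes of coordinates. They found one series in one variable, one series and three exceptional types in two variables, and nothing in more variables. Their theorem was later applied to improper affine spheres \cite{CDR}, and a classification for functions even or odd in each variable separately appeared in \cite{AA}. The proof in \cite{DMR}, the only one known to us, proceeds jet by jet. It computes tangent spaces and complete transversals \cite{BKP}, removes parameters by Mather's lemma, and returns from jets to germs by an equivariant finite determinacy theorem.

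In this paper we prove the whole theorem without these tools. Each normal form in two variables is a sum of two monomials, and nonvanishing even factors in front of these monomials disappear when the coordinates are multiplied by suitable roots. So it is enough to bring a germ to two terms with \emph{variable} coefficients. This takes two substitutions per normal form. The substitutions are exact identities between germs, so no remainder is left to dispose of.

Computing with variable coefficients in this way is classical for simple curve and surface singularities without symmetry; see \cite[II.8]{BPV}, \cite[\S 4.2]{KM} and, over general local rings, \cite{Sv}. For $E_8$ our computation is essentially the classical one. What we add is that the method respects parity and reaches $J_{10/2}^{\pm}$ and $E_{12/2}$, whose counterparts without symmetry have moduli. From \cite{DMR} we keep the division into cases by the cubic part, the dimension count in three or more variables, and the location of the first modulus. Guth and Manolescu \cite{GM} also avoid equivariant determinacy, for singularities of low codimension of functions that change sign under an involution of a $3$-manifold.

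The paper has three parts. Section \ref{sec:wigner} recalls how odd functions arise from the Wigner caustic.

Section \ref{sec:odd}, which can be read on its own, contains the proof of the classification, Theorem \ref{main}. This includes two points that are not written out in \cite{DMR}: that the listed germs have only finitely many neighbouring orbits, and that germs of two variables with zero cubic part are not simple.

Section \ref{sec:appl} deduces the miniversal deformations and the simple stable Wigner caustics on shell. Only there do we quote a result of singularity theory, the general criterion for versality.

\section{The generating family of the Wigner caustic on shell}\label{sec:wigner}

Let $L$ be a germ of Lagrangian submanifold of $(\R^{2m},\sum dp_i\wedge dq_i)$. In suitable affine symplectic coordinates, $L=\{p=\partial S/\partial q\}$ for a germ $S$ with zero $2$-jet at $0$. The Wigner caustic on shell of $L$ is the caustic of the family
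\begin{equation}\label{gf}
F(\beta,p,q)=\tfrac12\bigl(S(q+\beta)-S(q-\beta)\bigr)-p\cdot\beta ,
\end{equation}
that is, the set of $(p,q)$ for which $F(\cdot,p,q)$ has a degenerate critical point near $\beta=0$ (see \cite{OH, DMR}). Every function $F(\cdot,p,q)$ is odd, and $F(\cdot,0,0)$ is the odd part of $S$. The local study of this caustic therefore starts with the classification of odd germs having a critical point at $0$.

\section{Simple singularities of odd functions}\label{sec:odd}

\subsection{Preliminaries}

Let $\E$ be the ring of smooth function-germs at $0\in\R^m$ and $\M$ its maximal ideal. A germ $g$ is \emph{even} if $g(-z)=g(z)$ and \emph{odd} if $g(-z)=-g(z)$. An odd germ is \emph{singular} if $dg(0)=0$, in which case $g\in\M^3$.

\begin{defn}\label{def:simple}
Odd germs $f,g$ are {\bf equivalent}, written $f\sim g$, if $f=g\circ\Phi$ for an odd diffeomorphism-germ $\Phi$ of $(\R^m,0)$. The equivalence classes are called {\bf orbits}. An odd germ $g$ is {\bf simple} if, for some $N$, the odd germs with $N$-jet sufficiently close to that of $g$ lie in finitely many orbits.
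\end{defn}

\begin{notation}
By \emph{coordinates} we always mean $m$ odd germs with independent differentials at $0$. Thus $g\sim f$ if and only if $g=f(X_1,\dots,X_m)$ for some coordinates $X_i$. In particular the nonsingular odd germs, each being a coordinate, form one orbit. In this section the letters $A,B,C,P,Q,R,T$, with or without indices and primes, denote \emph{even germs}.
\end{notation}

We use three elementary facts.

\begin{enumerate}
\item[(a)] An odd germ in an ideal generated by monomials of odd degree is a combination of these monomials with even coefficients: replace each coefficient by its even part. If the ideal contains a power of $\M$, then by Taylor's formula membership can be read off the Taylor series.
\item[(b)] If $A(0)\ne0$, then all powers of $|A|$, and all roots of $A$ of odd order, are even germs. Multiplying coordinates by them gives coordinates.
\item[(c)] Let $t=t(z)$ be the solution of $u(t,z)=0$ given by the implicit function theorem. By uniqueness, it is even if $u$ is even in $z$, and it is odd if $u$ is odd in $(t,z)$ and $t(0)=0$.
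\end{enumerate}

\subsection{Normal forms of odd function-germs}

\begin{thm}[\cite{DMR}]\label{main}
A singular odd germ on $\R^m$ is simple if and only if $m\le2$ and it is equivalent to one of the following:
$$
\begin{array}{lll}
m=1: & A_{2k/2}: & x^{2k+1},\quad k\ge1;\\[3pt]
m=2: & D^{\pm}_{2k/2}: & x^2y\pm y^{2k-1},\quad k\ge2;\\[3pt]
 & E_{8/2}: & x^3+y^5;\\[3pt]
 & J^{\pm}_{10/2}: & x^3\pm xy^4;\\[3pt]
 & E_{12/2}: & x^3+y^7.
\end{array}
$$
\end{thm}

In this subsection $g$ is a singular odd germ of two variables, and we obtain the normal forms. The proof of the theorem is completed in the next one. A nonzero real binary cubic either has a simple real linear factor or is the cube of a linear form. We begin with the first case.

\begin{lem}\label{lemD}
If the cubic part of $g$ has a simple real linear factor, then in suitable coordinates
\begin{equation}\label{formD}
g=Ax^2y+y\,\varphi(y),\qquad A(0)\ne0,
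\end{equation}
with $\varphi$ even and $\varphi(0)=0$. If $\varphi$ has finite order $2k-2$, then $g\sim x^2y\pm y^{2k-1}$.
\end{lem}

\begin{proof}
Choose linear coordinates in which the factor is $y$. By (a),
$$g=A_0x^3+A_1x^2y+A_2xy^2+A_3y^3,\qquad A_0(0)=0\ne A_1(0).$$
By (c), the polynomial $A_0+A_1t+A_2t^2+A_3t^3$ has an even root $T$ with $T(0)=0$, so $y-Tx$ divides $g$. Taking $y-Tx$ as the new $y$, we have $g=yh$, where $h$ is even, $h(0)=0$ and $h_{xx}(0)=2A_1(0)\ne0$. By (c) again, $h_x=0$ has an odd solution $x=\xi(y)$. Take $x-\xi(y)$ as the new $x$. Then $h_x(0,y)=0$, and Taylor's formula in $x$ gives $h=h(0,y)+Ax^2$, which is (\ref{formD}).

If $\varphi$ has order $2k-2$, then $g=Ax^2y+By^{2k-1}$ with $B(0)\ne0$. Changing the sign of $y$ if necessary, assume $A(0)>0$. Then $g=X^2Y\pm Y^{2k-1}$ for $X=A^{1/2}|B|^{-1/(4k-2)}x$ and $Y=|B|^{1/(2k-1)}y$.
\end{proof}

In the next two proofs the coefficients are never expanded or differentiated. They are carried through the substitutions as if they were constants.

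\begin{lem}\label{lemE}
Let $n\ge5$ be odd. If $g\in(x^3)+\M^n$ and the Taylor coefficients of $x^3$ and $y^n$ are nonzero, then $g\sim x^3+y^n$.
\end{lem}

\begin{proof}
By (a),
$$g=Ax^3+Cx^2y^{n-2}+Pxy^{n-1}+Qy^n,\qquad A(0)Q(0)\ne0.$$
Complete the $n$-th power by putting $Y=y+Px/(nQ)$. The term in $xY^{n-1}$ cancels, and collecting the multiples of $x^3$ we get
$$g=A'x^3+C'x^2Y^{n-2}+QY^n,\qquad A'(0)=A(0).$$
Now complete the cube by putting $X=x+RY^{n-2}$, where $R=C'/(3A')$:
$$g=A'X^3+\bigl(Q-3A'R^2XY^{n-4}+2A'R^3Y^{2n-6}\bigr)Y^n .$$
The bracket is an even germ $B$ with $B(0)=Q(0)\ne0$. Hence $g=(A'^{1/3}X)^3+(B^{1/n}Y)^n$.
\end{proof}

\begin{lem}\label{lemJ}
If $g\in(x^3,xy^4,y^7)$ and the Taylor coefficients of $x^3$ and $xy^4$ are nonzero, then $g\sim x^3\pm xy^4$.
\end{lem}

\begin{proof}
By (a), $g=Ax^3+Pxy^4+Qy^7$ with $A(0)P(0)\ne0$. By (c), the polynomial $Ay^2t^3+Pt+Q$ has an even root $T$, with $T(0)=-Q(0)/P(0)$. For $X=x-Ty^3$ the terms free of $X$ cancel, and
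$$g=AX^3+3ATX^2y^3+BXy^4,\qquad B=P+3AT^2y^2 .$$
Complete the fourth power by putting $Y=y+3ATX/(4B)$. This gives $g=A'X^3+BXY^4$ with $A'(0)=A(0)$. In the coordinates $A'^{1/3}X$ and $|A'^{-1/3}B|^{1/4}Y$, this is the normal form.
\end{proof}

\begin{prop}\label{cube}
Suppose that the cubic part of $g$ is $x^3$, and let $a,b,c$ be the Taylor coefficients of $y^5$, $xy^4$, $y^7$. Then $g$ is of type $E_{8/2}$, $J^{\pm}_{10/2}$ or $E_{12/2}$ according as the first nonzero number among $a,b,c$ is $a$, $b$ or $c$. If $a=b=c=0$, then in suitable coordinates, with $x$ of weight $3$ and $y$ of weight $1$, the Taylor series of $g$ is
\begin{equation}\label{wt9}
x^3+\lambda xy^6+\nu y^9+\text{terms of weight}>9,\qquad \lambda,\nu\in\R .
\end{equation}
\end{prop}

\begin{proof}
Let $3r$ be the Taylor coefficient of $x^2y^3$, and take $x+ry^3$ as the new $x$. This removes $x^2y^3$, keeps $a$ and $b$, and changes $c$ to $c-rb$. Now
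$$g\equiv ay^5+bxy^4 \quad \text{modulo } (x^3)+\M^7 .$$
If $a\ne0$, apply Lemma \ref{lemE} with $n=5$. If $a=0\ne b$, apply Lemma \ref{lemJ}, noting that $\M^7\subset(x^3,xy^4,y^7)$. If $a=b=0\ne c$, apply Lemma \ref{lemE} with $n=7$. If $a=b=c=0$, the only monomials of weight at most $9$ that can still occur are those in (\ref{wt9}).
\end{proof}

\subsection{Neighbouring orbits}

For a germ $g$ of two variables, let $I_g=(g_x,g_y)$ be its Jacobian ideal and put
$$\mu(g)=\dim\E/I_g,\qquad \mu_N(g)=\dim\E/(I_g+\M^N)\le\mu(g).$$
Both numbers are constant on orbits. The second is the corank of a matrix whose entries are linear in the $N$-jet of $g$, so it cannot increase under a small change of this jet.

Each two-variable normal form $f$ in Theorem \ref{main} has $\mu(f)<\infty$, because $I_f$ contains the following monomials:
\begin{equation}\label{monomials}
\begin{array}{ll}
xy,\ x^3,\ y^{2k-1} & \text{for } f=x^2y\pm y^{2k-1},\\[2pt]
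x^2,\ y^{n-1} & \text{for } f=x^3+y^n,\\[2pt]
xy^3,\ x^3,\ y^7 & \text{for } f=x^3\pm xy^4 .
\end{array}
\end{equation}
On the other hand, for a germ of the form (\ref{formD}) we have $I_g\subset(x,\varphi+y\varphi')$, whence
\begin{equation}\label{lower}
\mu_N(g)\ge\min(N,\operatorname{ord}\varphi).
\end{equation}
In particular $2k-2\le\mu(D^{\pm}_{2k/2})<\infty$, so the series $D^{\pm}_{2k/2}$ contains infinitely many orbits.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Three or more variables, or two variables and zero cubic part.} Here $g\in\M^n$, with $n=3$ and $n=5$ respectively. The parts of degree $n$ of equivalent germs in $\M^n$ differ by an element of $GL(m)$. The space of forms of degree $n$ has dimension $\binom{m+2}{3}>m^2$, respectively $6>4$, so each $GL(m)$-orbit in it has measure zero. Adding arbitrarily small forms of degree $n$ to $g$ therefore produces infinitely many orbits, and $g$ is not simple.

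\smallskip
\emph{One variable.} A germ of order $2k+1$ is $Ax^{2k+1}=(A^{1/(2k+1)}x)^{2k+1}$. It is simple because the order of a nearby germ is at most $2k+1$. A flat germ $g$ is not simple, since the germs $g+\varepsilon x^{2k+1}$, $\varepsilon\ne0$, have different orders for different $k$.

\smallskip
\emph{Two variables: the germs outside the list are not simple.} By the first step, Lemma \ref{lemD} and Proposition \ref{cube}, two cases remain.

If $g$ is of the form (\ref{formD}) with $\varphi$ flat, then $g+\varepsilon y^{2k-1}$ is of type $D^{\pm}_{2k/2}$ for all $k\ge2$ and $\varepsilon\ne0$. So $g$ is not simple.

If $g$ is of the form (\ref{wt9}), add small multiples of $xy^6$ and $y^9$ to make $\lambda\ne0$ and to vary $\nu$. Suppose that an odd diffeomorphism $\Phi$ takes the germ with coefficients $(\lambda,\nu)$ to the one with coefficients $(\lambda,\nu')$. Since both have cubic part $x^3$, the first component of $\Phi$ has linear part $x$. Being odd, $\Phi$ is then of the form
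$$\Phi=(x+ry^3+\text{weight}>3,\ \ sy+\text{weight}>1).$$
Comparing the terms of weight $9$, we get
$$(x+ry^3)^3+\lambda s^6(x+ry^3)y^6+\nu s^9y^9=x^3+\lambda xy^6+\nu'y^9 .$$
Hence $r=0$, $s^6=1$ and $\nu'=\pm\nu$. So there are infinitely many orbits arbitrarily near $g$.

\smallskip
\emph{Two variables: the germs in the list are simple.} Let $f$ be one of the normal forms, and fix $N>\max(\mu(f),7)$. Let $g$ be a singular odd germ with $N$-jet close to that of $f$. Then $g$ has nonzero cubic part, and $\mu_N(g)\le\mu(f)<N$.

If this cubic part has a simple real factor, then (\ref{lower}) gives $\operatorname{ord}\varphi\le\mu(f)$. So $g$ is of type $D^{\pm}_{2k/2}$ with $2k-2\le\mu(f)$.

Otherwise the cubic part is a cube $\ell^3$. As the cubes form a closed set, this happens only when $f$ has cubic part $x^3$, and then $\ell$ is close to $x$. In the linear coordinates $(\ell,y)$, the triple $(a,b,c)$ of $g$ is close to that of $f$, hence nonzero. By Proposition \ref{cube}, $g$ is of type $E_{8/2}$, $J^{\pm}_{10/2}$ or $E_{12/2}$.

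Together with the nonsingular orbit, this leaves finitely many orbits near $f$.
\end{proof}

\begin{rem}
The invariants that separate orbits in this proof depend only on finite jets. So the theorem also holds if simplicity is defined by asking that the number of orbits of $N$-jets near the given jet stay bounded as $N\to\infty$. The proof applies to real analytic germs as well and, with signs and absolute values dropped, to holomorphic germs.
\end{rem}

\section{Odd deformations and simple stable caustics on shell}\label{sec:appl}

\subsection{Miniversal deformations}

An \emph{odd deformation} of $f$ is a germ $F(z,u)$, odd in $z$, with $F(z,0)=f(z)$. It is \emph{versal} if every odd deformation of $f$ is obtained from it by a smooth substitution of parameters and an odd change of the variables $z$ depending on the parameters. It is \emph{miniversal} if, moreover, the number of parameters is least possible.

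Let $V_f$ be the quotient of the space of odd germs by the subspace of odd germs in the Jacobian ideal $I_f$. We use the standard criterion, a case of Damon's unfolding theorem \cite{Dam}: \emph{an odd deformation $F$ is versal if and only if the germs $\partial F/\partial u_i(z,0)$ span $V_f$.}

\begin{cor}\label{versal}
For each normal form $f$, the monomials $e_i$ below form a basis of $V_f$, so that $f+\sum u_ie_i$ is miniversal:
$$
\begin{array}{ll}
A_{2k/2}: & x,\ x^3,\ \dots,\ x^{2k-1};\\[3pt]
D^{\pm}_{2k/2}: & x,\ y,\ y^3,\ \dots,\ y^{2k-3};\\[3pt]
E_{8/2}: & x,\ xy^2,\ y,\ y^3;\\[3pt]
J^{\pm}_{10/2}: & x,\ xy^2,\ y,\ y^3,\ y^5;\\[3pt]
E_{12/2}: & x,\ xy^2,\ xy^4,\ y,\ y^3,\ y^5 .
\end{array}
$$
\end{cor}

\begin{proof}
For $A_{2k/2}$, $E_{8/2}$ and $E_{12/2}$ the ideal $I_f$ is monomial, and we have listed the odd monomials outside it. In the other two cases, work modulo the ideal generated by the monomials (\ref{monomials}). For $D^{\pm}_{2k/2}$, all odd elements of $I_f$ become zero, and the odd monomials that survive are those listed. For $J^{\pm}_{10/2}$, the survivors are those listed and $x^2y$, and the odd elements of $I_f$ reduce to the real multiples of $yf_x=3x^2y\pm y^5$.
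\end{proof}

\begin{rem}
In the arXiv version of \cite{DMR}, the deformation of $E_{12/2}$ contains the even monomials $xy^5$ and $y^6$. These should read $xy^4$ and $y^5$.
\end{rem}

\subsection{Lagrangian curves and surfaces}

Following \cite{DMR}, call the Wigner caustic on shell \emph{simple stable} if the family (\ref{gf}) is a versal odd deformation of a simple germ $f=F(\cdot,0,0)$.

\begin{cor}[\cite{DMR}]
Simple stable Wigner caustics on shell exist only for $m\le2$. The types that occur are exactly $A_{2/2}$ and $A_{4/2}$ for curves, and $D^{\pm}_{4/2}$, $D^{\pm}_{6/2}$, $D^{\pm}_{8/2}$ and $E_{8/2}$ for surfaces.
\end{cor}

\begin{proof}
The family (\ref{gf}) has $2m$ parameters, so versality requires $\dim V_f\le2m$. By Theorem \ref{main} and Corollary \ref{versal}, only the stated types are possible.

Conversely, let $f$ be one of these normal forms and take $S=f+S^+$ with $S^+$ even. At $p=q=0$ we have $F=f$, $\partial F/\partial p_i=-\beta_i$ and $\partial F/\partial q_i=\partial S^+/\partial\beta_i$. For $m=1$, write $\beta=x$ and take $S^+=x^4$; the germs $x$ and $x^3$ span $V_f$. For $m=2$, write $\beta=(x,y)$ and take $S^+=xy^3+y^6$. The germs $x$, $y$, $y^3$ and $3xy^2+6y^5$ span $V_f$ in every case, because $xy^2\in I_f$ for $D^{\pm}_{2k/2}$ and $y^5\in I_f$ for $E_{8/2}$.
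\end{proof}

\end{document}
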